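\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{Remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\meas}{meas}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Sharper Omega theorems for logarithmic derivatives]{Sharper Omega theorems for logarithmic derivatives of zeta and $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $-\Re\,\zeta'/\zeta(1+\ii t)>\log_2t+\log_3t-1.11$ for arbitrarily large $t$, and that every large prime $q$ has a character with $-\Re\, L'/L(1,\chi)>\log_2q+\log_3q-1.11$. The previous constant, due to D.~Yang, was $-2.659\ldots$, and the random model predicts $-0.665\ldots$. For all primes $q$ outside a sparse set, we also prove the lower bound in Yang's conjecture on large values of $L'/L(1,\chi)$ in an arbitrary direction.
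\end{abstract}

\maketitle

\section{Introduction}

The study of large values of $\zeta'/\zeta$ near the $1$-line goes back to Landau, whose work of 1911 implies that $\zeta'/\zeta(1+\ii t)=\Omega(\log_2t)$. On the Riemann hypothesis this order is correct, since Littlewood's bound $|\zeta'/\zeta(1+\ii t)|\le 2\log_2t+O(1)$ then holds. The values $L'/L(1,\chi)$ behave similarly, and they determine the Euler--Kronecker constants of cyclotomic fields. We refer to \cite{Yang} for this history.

In 2023, D.~Yang \cite{Yang} applied the long resonators of \cite{AMM,AMMP} to these problems. For fixed $\beta,\epsilon\in(0,1)$, large $T$ and large primes $q$, he proved that
\begin{align*}
\max_{T^\beta\le t\le T}-\Re\frac{\zeta'}{\zeta}(1+\ii t)&\ge\log_2T+\log_3T+\log(1-\beta)+C_Y-\epsilon,\\
\max_{\chi\ne\chi_0\ ({\rm mod}\ q)}-\Re\frac{L'}{L}(1,\chi)&\ge\log_2q+\log_3q+C_Y-\epsilon,
\end{align*}
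where
\[C_Y=-1-\log_24-\gamma-\sum_p\frac{\log p}{p(p-1)}=-2.659\ldots.\]
His method has since been carried over to points near the $1$-line \cite{LZ}, to quadratic characters \cite{DL}, to joint values \cite{Zh1} and to vertical progressions \cite{Zh2}. To our knowledge the constant $C_Y$ has not been improved.

The parallel problem for $|\zeta(1+\ii t)|$ and $|L(1,\chi)|$ indicates what to expect. Granville and Soundararajan \cite{GS} predict that the maximum of $|\zeta(1+\ii t)|$ on $[T,2T]$ is $e^\gamma(\log_2T+\log_3T+K^*+o(1))$, where $K^*=-0.088\ldots$. The same heuristic suggests $K^*-\gamma=-0.665\ldots$ for logarithmic derivatives. For $|L(1,\chi)|$, Aistleitner, Mahatab, Munsch and Peyrot \cite{AMMP} obtained $-1-\log_24=-1.326\ldots$ in place of $K^*$. Very recently Dong, Q.~Yang, Zhao and Zhou \cite[Theorem 1.15]{DYZZ} obtained $-0.619\ldots$ in the corresponding problem for small values of $|L(1,\chi)|$, for almost all primes $q$.

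Our results involve a constant $K$, defined by \eqref{K}, and the constant $C=K-\gamma$. In Section~\ref{sec:K} we prove that
\begin{equation}\label{numer}
K>-0.53,\qquad\text{and hence}\qquad C>-1.108 .
\end{equation}
All the results are unconditional. We begin with the zeta function.

\begin{theorem}\label{Zmax}
Fix $\beta,\epsilon\in(0,1)$. If $T$ is large enough, then
\[\max_{T^\beta\le t\le T}-\Re\frac{\zeta'}{\zeta}(1+\ii t)\ge\log_2T+\log_3T+\log(1-\beta)+C-\epsilon .\]
\end{theorem}

\begin{Remark}
Letting $\beta\to0$ gives
\[\limsup_{t\to\infty}\Big(-\Re\frac{\zeta'}{\zeta}(1+\ii t)-\log_2t-\log_3t\Big)\ge C.\]
The distance to the predicted constant thus drops from $1.99\ldots$ to less than $0.45$. Of this gain, $0.755\ldots$ comes simply from keeping the prime powers. The rest, more than $0.79$, comes from the new resonator.
\end{Remark}

Such values occur on a large set.

\begin{theorem}\label{Zmeas}
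Fix $\beta,\epsilon\in(0,1)$ and $0<b\le1-\beta$. If $T$ is large enough, then the set of $t\in[T^\beta,T]$ with
\[-\Re\frac{\zeta'}{\zeta}(1+\ii t)\ge\log_2T+\log_3T+\log b+C-\epsilon\]
has measure at least $T^{1-b}$.
\end{theorem}

The next two theorems treat Dirichlet $L$-functions.

\begin{theorem}\label{Lmax}
Fix $\epsilon\in(0,1)$. For every large enough prime $q$,
\[\max_{\chi\ne\chi_0\ ({\rm mod}\ q)}-\Re\frac{L'}{L}(1,\chi)\ge\log_2q+\log_3q+C-\epsilon .\]
\end{theorem}

\begin{theorem}\label{Lcount}
Fix $\epsilon\in(0,1)$ and $0<b\le1$. For every large enough prime $q$, at least $q^{1-b}$ nonprincipal characters modulo $q$ satisfy
\[-\Re\frac{L'}{L}(1,\chi)\ge\log_2q+\log_3q+\log b+C-\epsilon .\]
\end{theorem}

These four statements replace $C_Y$ by $C$ in \cite[Theorems 1.1--1.4]{Yang}.

For an arbitrary direction $\theta$, Yang proved that the maximum of $\Re(e^{-\ii\theta}L'/L(1,\chi))$ is at least $\log_2q+O(\log_3q)$. He conjectured that it equals $\log_2q+\log_3q+O(1)$, uniformly in $\theta$ \cite[Theorem 1.8 and Conjecture 10.4]{Yang}. We prove the conjectured lower bound outside a sparse set of primes.

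\begin{theorem}\label{Ltheta}
Fix $b,\epsilon\in(0,1)$ and let $Q$ be large enough. All but at most $Q^b$ primes $q\in(Q,2Q]$ have the following property. For every $\theta\in[0,2\pi]$, at least $q^{1-b}$ nonprincipal characters modulo $q$ satisfy
\[\Re\Big(e^{-\ii\theta}\frac{L'}{L}(1,\chi)\Big)\ge\log_2q+\log_3q+\log b+C+(1+\cos\theta)\frac{\zeta'}{\zeta}(2)-\epsilon .\]
\end{theorem}

The same proofs improve the constants $-1.326\ldots$ and $-0.619\ldots$ quoted above. (Unlike \cite{DYZZ}, we do not prescribe the parity of $\chi$.)

\begin{theorem}\label{modulus}
Fix $\beta,b,\epsilon\in(0,1)$. For large $T$ and every large prime $q$,
\begin{align*}
\max_{T^\beta\le t\le T}|\zeta(1+\ii t)|&\ge e^\gamma\big(\log_2T+\log_3T+\log(1-\beta)+K-\epsilon\big),\\
\max_{\chi\ne\chi_0\ ({\rm mod}\ q)}|L(1,\chi)|&\ge e^\gamma\big(\log_2q+\log_3q+K-\epsilon\big).
\end{align*}
For large $Q$, all but at most $Q^b$ primes $q\in(Q,2Q]$ satisfy
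\[\max_{\chi\ne\chi_0\ ({\rm mod}\ q)}\frac1{|L(1,\chi)|}\ge\frac{e^\gamma}{\zeta(2)}\big(\log_2q+\log_3q+\log b+K-\epsilon\big).\]
\end{theorem}

The usual resonance weight $|\sum r(n)n^{-\ii t}|^2$ is built from the rank one matrix $(r(m)\overline{r(n)})$. We allow positive semidefinite matrices of any rank. From such a matrix we construct a random pair of ordinates, or of characters, whose difference gives a large value. The construction is the ``pretty good measurement'' of quantum information theory. The idea of combining it with data processing and a strong converse is due to Alrabiah and Guruswami \cite{AG}, who used it to bound the rate of binary codes. Lemma~\ref{coupling} adapts their argument to multiplicative functions.

The closest work in number theory is \cite{DYZZ}. There too the cost of a resonator is measured by entropy, and matrix weights, with a different gain and cost, are used on average over the modulus. Our Lemma~\ref{trunc} is a standard truncation, used in this form in \cite[Lemma 3.1]{DYZZ}; see also \cite{Win}. Averaging over $q$ to remove off-diagonal terms, as in Section~\ref{sec:theta}, appears in \cite{GS} and \cite{DYZZ}.

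\bigskip
\textbf{Notations:} 1) $\log_j$ is the $j$-fold iterated logarithm, $\gamma$ is Euler's constant, $p$ is always a prime, and $\chi_0$ is the principal character. 2) For matrices, $\|\cdot\|_1$ is the trace norm, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $A\le B$ means that $B-A$ is positive semidefinite. 3) Implied constants may depend on $\beta,b,\epsilon$.

\section{Proof of Theorems \ref{Zmax} and \ref{Zmeas}}\label{sec:zeta}

Theorem~\ref{Zmax} follows from the case $b=1-\beta$ of Theorem~\ref{Zmeas}. The lemmas of this section are stated for a large parameter $N$, which will be $T$, $q$ or $Q$. Put
\[\sigma=1+(\log N)^{-3},\qquad a(n)=\Lambda(n)n^{-\sigma}.\]
The weights $a(n)$ are nonnegative and supported on prime powers, and
\begin{equation}\label{asum}
\sum_na(n)\ll(\log N)^3,\qquad\sum_na(n)\log n\ll(\log N)^6 .
\end{equation}

We first define $K$. A \emph{resonance matrix} of order $L$ is a positive semidefinite matrix $\rho=(\rho_{jk})_{0\le j,k<L}$ with trace $1$ and positive diagonal. If its eigenvalues are $\lambda_i$, its \emph{gains} and its \emph{cost} are
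\[g_\nu(\rho)=\sum_{0\le k<L-\nu}\frac{|\rho_{k,k+\nu}|^2}{\sqrt{\rho_{kk}\,\rho_{k+\nu,k+\nu}}}\quad(\nu\ge0),\qquad
H(\rho)=-\sum_k\rho_{kk}\log\rho_{kk}+\sum_i\lambda_i\log\lambda_i ,\]
where $0\log0=0$. We have $g_0=1$, and $0\le g_\nu\le1$ because $|\rho_{jk}|^2\le\rho_{jj}\rho_{kk}$. Taking the supremum over resonance matrices of all orders, set
\begin{equation}\label{K}
G(u)=\sup_\rho\Big(\frac{g_1(\rho)}u-H(\rho)\Big),\qquad K=1+\int_0^\infty\Big(G(u)-\frac{\one_{u\le1}}u\Big)\dd u .
\end{equation}

Let us check that the integral converges. If $D$ is the diagonal part of $\rho$, the quantum Pinsker inequality \cite[Chapter 5]{Wat} gives $H(\rho)=\tr\rho(\log\rho-\log D)\ge\frac12\|\rho-D\|_1^2$. Also $g_1(\rho)=\tr Z^*(\rho-D)$, where the only nonzero entries of $Z$ are $Z_{k,k+1}=\rho_{k,k+1}/\sqrt{\rho_{kk}\rho_{k+1,k+1}}$. Since $Z$ has operator norm at most $1$, we get $H\ge g_1^2/2$. In the other direction, the matrix $J_L$ of order $L$ with all entries $1/L$ has
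\[g_\nu(J_L)=\max(0,1-\nu/L),\qquad H(J_L)=\log L .\]
Thus the monotone function $G$ satisfies
\[\max\big(0,\ 1/u-1-\log\lceil1/u\rceil\big)\le G(u)\le\min\big(1/u,\ 1/(2u^2)\big),\]
and the integral in \eqref{K} converges absolutely.

Fix $b\in(0,1]$ and $\epsilon\in(0,1)$, and write
\[\tau=\log_2N+\log_3N+\log b+K-\epsilon/2 .\]

\begin{lemma}\label{choice}
There is a constant $b'<b$ such that, for large $N$, there are numbers $X\le P$, both $\asymp\log N\log_2N$, and resonance matrices $\rho_p$ of order $L_p$ for $p\le P$, with the following properties.
\begin{enumerate}
\item[(i)] $L_p\le(\log X)^4$, and all diagonal entries and nonzero eigenvalues of $\rho_p$ are at least $(\log X)^{-4}$.
\item[(ii)] $g_\nu(\rho_p)\ge1-\nu(\log X)^{-3}$ for $p\le\sqrt X$ and $\nu\ge1$.
\item[(iii)] $\sum_{p\le P}H(\rho_p)\le b'\log N$.
\item[(iv)] Both for $w_p=\log p$ and for $w_p=\log X$,
\[\sum_{p\le P}\big(g_1(\rho_p)-\one_{p\le X}\big)\frac{w_p}p\ge\tau-\log X .\]
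\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. The functions $u\mapsto g_1(\rho)/u-H(\rho)$ are equicontinuous on $[\delta,1/\delta]$. So there is a step function $u\mapsto\rho(u)$ on this interval, with finitely many steps, such that $g_1(\rho(u))/u-H(\rho(u))\ge G(u)-\delta^2$. Put
\[A=\int_\delta^{1/\delta}\frac{g_1(\rho(u))-\one_{u\le1}}u\dd u-\delta,\qquad
B=\int_\delta^{1/\delta}H(\rho(u))\dd u+\int_0^\delta\log\frac2u\dd u>0 .\]
Then $1+A-B\to K$ as $\delta\to0$. Since $B-1\ge\log B$, we can fix $\delta$ so that $A\ge K+\log B-\epsilon/8$.

Take $X=be^{-\epsilon/4}B^{-1}\log N\log_2N$ and $P=X/\delta$. For $\delta X<p\le P$ let $\rho_p=\rho(p/X)$. For $p\le\delta X$ let
\[\rho_p=J_{L_p},\qquad L_p=\min\big(\lceil X/p\rceil,\lceil(\log X)^3\rceil\big).\]
Properties (i) and (ii) are clear. For $p\le\delta X$ we have $H(\rho_p)\le\log(2X/p)$, so the prime number theorem gives
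\[\sum_{p\le P}H(\rho_p)\le(B+o(1))\frac X{\log X}=(be^{-\epsilon/4}+o(1))\log N.\]
This is (iii), with $b'=be^{-\epsilon/8}$. Finally,
\[\sum_{p\le\delta X}\big(1-g_1(\rho_p)\big)\frac{w_p}p\le\sum_{p\le\delta X}\Big(\frac pX+\frac1{(\log X)^3}\Big)\frac{\log X}p=\delta+o(1).\]
By the prime number theorem on each step, the sum in (iv) is therefore at least $A+o(1)$. As $A+\log X\ge\tau+\epsilon/8$, (iv) follows.
\end{proof}

Define $g(1)=1$, $g(p^\nu)=g_\nu(\rho_p)$ for $p\le P$, and $g(p^\nu)=0$ for $p>P$. Using (ii) for $p\le\sqrt X$ and $0\le g\le1$ for the other primes, we get
\begin{equation}\label{powers}
\sum_{p\le P}\bigg(\frac{|g(p)-\one_{p\le X}|}{p^2}+\sum_{\nu\ge2}\frac{|g(p^\nu)-\one_{p\le X}|}{p^\nu}\bigg)\ll\frac1{(\log X)^3}.
\end{equation}
Moreover,
\begin{equation}\label{shift}
\sum_n\Lambda(n)g(n)\big(n^{-1}-n^{-\sigma}\big)\ll(\sigma-1)(\log P)^2\ll\frac1{\log N}.
\end{equation}
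Since $\sum_{p\le X}\frac{\log p}{p-1}=\log X-\gamma+o(1)$, these estimates and (iv) give
\begin{equation}\label{main}
\sum_na(n)g(n)=\sum_{p\le X}\frac{\log p}{p-1}+\sum_{p\le P}\big(g(p)-\one_{p\le X}\big)\frac{\log p}p+o(1)\ge\tau-\gamma+o(1).
\end{equation}

From now until the end of Section~\ref{sec:mod}, let $\rho=\bigotimes_{p\le P}\rho_p$. We index its rows and columns by the integers $m=\prod_{p\le P}p^{k_p}$ with $0\le k_p<L_p$. By (i), these satisfy $\log m\ll(\log N)^2$. If $f$ is completely multiplicative and $|f(p)|=1$ for $p\le P$, then for any matrix $A$ with this index set we write
\[A^f=\big(A_{mn}f(m)\overline{f(n)}\big)_{m,n}.\]
This is the conjugate of $A$ by a diagonal unitary matrix. Put $\eta=\exp(-(\log N)^{1/3})$.

\begin{lemma}\label{trunc}
For large $N$ there are numbers $\kappa,\lambda>0$ with $M:=\lambda/\kappa\le N^{b'+o(1)}$, and a matrix $\wt\rho$, such that
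\[0\le\wt\rho\le\lambda\Pi,\qquad\wt\rho_{mm}\le\rho_{mm}\ \text{ for all }m,\qquad\|\rho-\wt\rho\|_1\le\eta .\]
Here $\Pi$ is the diagonal projection onto the indices $m$ with $\rho_{mm}\ge\kappa$. In particular $\tr\Pi\le1/\kappa$.
\end{lemma}

\begin{proof}
The diagonal entries of $\rho$ form a product probability distribution, and so do its eigenvalues. Let $S_1$ and $S_2$ be their entropies, so that $S_1-S_2=\sum_pH(\rho_p)$. With $\Delta=(\log N)^{3/4}$, take $\kappa=e^{-S_1-\Delta}$ and $\lambda=e^{-S_2+\Delta}$. The bound for $M$ follows from (iii). Let $\rho'$ be obtained from $\rho$ by replacing the eigenvalues larger than $\lambda$ by $0$, and let $\wt\rho=\Pi\rho'\Pi$. The first two properties of $\wt\rho$ are immediate.

In either distribution, minus the logarithm of the mass of a random atom is a sum of $\pi(P)\ll\log N$ independent variables. By (i) these lie in $[0,4\log_2X]$, and the mean of the sum is $S_1$ or $S_2$. Hoeffding's inequality \cite{Hoe} bounds the probability of a deviation by $\Delta$ in a given direction by
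\[\exp\Big(-\frac{2\Delta^2}{\pi(P)(4\log_2X)^2}\Big)\le\eta^3 .\]
Hence $\tr(I-\Pi)\rho\le\eta^3$ and $\|\rho-\rho'\|_1\le\eta^3$. It follows that
\[\|\rho-\wt\rho\|_1\le\|\rho-\Pi\rho\Pi\|_1+\eta^3\le2\|(I-\Pi)\rho^{1/2}\|_2\,\|\rho^{1/2}\|_2+\eta^3\le2\eta^{3/2}+\eta^3\le\eta.\qedhere\]
\end{proof}

The next lemma is the main step. Its hypothesis involves only one prime at a time.

\begin{lemma}\label{coupling}
Let $(\Omega,\mu)$ be a probability space. Let $f_\omega$ $(\omega\in\Omega)$ be a measurable family of completely multiplicative functions with $|f_\omega|\le1$, and with $|f_\omega(p)|=1$ for $p\le P$. Suppose that
\begin{equation}\label{orth}
\int f_\omega(p)^\nu\dd\mu(\omega)=0\qquad(p\le P,\ 1\le\nu\le2L_p).
\end{equation}
Then there is a probability measure $\mathbb P$ on $\Omega\times\Omega$, with expectation $\mathbb E$, such that the following hold.
\begin{enumerate}
\item[(a)] For every prime power $n$, the number $\mathbb E\,f_\omega(n)\overline{f_{\omega'}(n)}$ is real and at least $g(n)$.
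\item[(b)] If $\mathscr A\subset\Omega\times\Omega$ is measurable and $\mu\{\omega:(\omega,\omega')\in\mathscr A\}\le\alpha$ for every $\omega'$, then $\mathbb P(\mathscr A)\le M\alpha+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho^\omega=\rho^{f_\omega}$ and $S=\int\rho^\omega\dd\mu(\omega)$. For almost every $\omega$ the kernel of $\rho^\omega$ contains that of $S$. Negative powers of $S$ are taken on its range and are $0$ on its kernel. The matrices $B_\omega=S^{-1/2}\rho^\omega S^{-1/2}$ are positive semidefinite, and $\int B_\omega\dd\mu$ is the projection onto the range of $S$. Define
\[{\rm d}\mathbb P(\omega,\omega')=\tr(\rho^\omega B_{\omega'})\dd\mu(\omega)\dd\mu(\omega').\]
The density is nonnegative and the total mass is $\tr S=1$.

We first prove (b). The matrix $B(\omega)=\int\one_{\mathscr A}(\omega,\omega')B_{\omega'}\dd\mu(\omega')$ satisfies $0\le B(\omega)\le I$. As $\Pi$ is diagonal, $\wt\rho^{\,f_\omega}\le\lambda\Pi$. Lemma~\ref{trunc} and Fubini's theorem give
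\begin{align*}
\mathbb P(\mathscr A)=\int\tr\big(\rho^\omega B(\omega)\big)\dd\mu(\omega)&\le\eta+\lambda\int\tr\big(\Pi B(\omega)\big)\dd\mu(\omega)\\
&\le\eta+\lambda\alpha\int\tr(\Pi B_{\omega'})\dd\mu(\omega')\le\eta+\lambda\alpha\tr\Pi\le\eta+M\alpha .
\end{align*}

For (a), put $Y=\int f_\omega(n)\rho^\omega\dd\mu(\omega)$. Then
\begin{equation}\label{square}
\mathbb E\,f_\omega(n)\overline{f_{\omega'}(n)}=\tr\big(YS^{-1/2}Y^*S^{-1/2}\big)=\|S^{-1/4}YS^{-1/4}\|_2^2\ge0 .
\end{equation}
We may therefore assume that $g(n)>0$, so that $n=p^\nu$ with $p\le P$ and $\nu<L_p$.

Write the underlying space as $\mathbb C^{L_p}\otimes\mathbb C^d$, where the second factor accounts for the other primes. The partial trace of $\rho^\omega$ over $\mathbb C^d$ has entries $(\rho_p)_{jk}f_\omega(p)^{j-k}$. By \eqref{orth}, the partial trace of $S$ is the diagonal part $D_p$ of $\rho_p$. Likewise the partial trace $Y_p$ of $Y$ has entries $(\rho_p)_{jk}\one_{k=j+\nu}$. Let $Z_p=D_p^{-1/2}Y_pD_p^{-1/2}$ and $Z=Z_p\otimes I$. Then
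\[\tr(Z^*Y)=\tr(Z_p^*Y_p)=g(n).\]
Since $Y=S^{1/4}(S^{-1/4}YS^{-1/4})S^{1/4}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
g(n)^2\le\|S^{-1/4}YS^{-1/4}\|_2^2\ \Phi(S),\qquad\text{where}\quad\Phi(A)=\tr\big(Z^*A^{1/2}ZA^{1/2}\big).
\end{equation}

Lieb's concavity theorem \cite[Theorem 1]{Lieb} says that, for any matrix $Z$, the function $\Phi$ is concave on positive semidefinite matrices. Our $Z$ commutes with $I\otimes U$ for every unitary $U$, so $\Phi$ is invariant under conjugation by $I\otimes U$. The Haar average of $(I\otimes U)S(I\otimes U)^*$ is $D_p\otimes I/d$. Hence
\[\Phi(S)\le\Phi(D_p\otimes I/d)=\tr\big(Z_p^*D_p^{1/2}Z_pD_p^{1/2}\big)=g(n).\]
Together with \eqref{square} and \eqref{CS}, this proves (a).
\end{proof}

Now let $N=T$ and $b\le1-\beta$. By \cite[Theorem 6.7]{MV}, there is a constant $c>0$ such that, for $T^\beta\le t\le T$, the function $\zeta'/\zeta$ is holomorphic and $O(\log T)$ in the disc of radius $c/\log T$ about $1+\ii t$. By Cauchy's estimate its derivative is $O((\log T)^2)$ between $1+\ii t$ and $\sigma+\ii t$. Thus
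\begin{equation}\label{approxZ}
-\Re\frac{\zeta'}{\zeta}(1+\ii t)=F(t)+O\Big(\frac1{\log T}\Big)\quad(T^\beta\le t\le T),\qquad F(t):=\sum_na(n)\cos(t\log n).
\end{equation}

Let $\mu$ be the law of $\omega_0+\sum_{p\le P}\omega_p$, where the summands are independent, $\omega_0$ is uniform on $[0,T/2]$, and $\omega_p$ is uniform on $[0,2\pi/\log p]$. Then $\mu$ is supported in $\Omega=[0,T]$ and has density at most $2/T$. Because of the summand $\omega_p$, the functions $f_\omega(n)=n^{-\ii\omega}$ satisfy \eqref{orth} exactly. Put
\[V=\sum_na(n)g(n),\qquad\mathscr G=\Big\{t\in[0,T]:F(t)\ge V-\frac1{\log T}\Big\},\qquad\mathscr A=\{(\omega,\omega'):|\omega-\omega'|\in\mathscr G\}.\]
As $F$ is even, Lemma~\ref{coupling}(a) and \eqref{asum} give
\[V\le\mathbb E\,F(\omega-\omega')\le V-\frac1{\log T}+O\big((\log T)^3\,\mathbb P(\mathscr A)\big).\]
So $\mathbb P(\mathscr A)\gg(\log T)^{-4}$, which is much larger than $\eta$. Lemma~\ref{coupling}(b), with $\alpha=4\meas(\mathscr G)/T$, now shows that
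\[\meas(\mathscr G)\gg\frac T{M(\log T)^4}\ge T^{1-b'+o(1)} .\]
Since $b'<b\le1-\beta$, the set $\mathscr G\cap[T^\beta,T]$ has measure at least $T^{1-b}$ for large $T$. On this set $-\Re\,\zeta'/\zeta(1+\ii t)\ge\tau-\gamma+o(1)$, by \eqref{main} and \eqref{approxZ}. This proves Theorem~\ref{Zmeas}.

\section{Proof of Theorems \ref{Lmax} and \ref{Lcount}}\label{sec:L}

Theorem~\ref{Lmax} is the case $b=1$ of Theorem~\ref{Lcount}. Let $q\le2N$ be prime and let $\chi$ be a nonreal character modulo $q$. Then $L(s,\chi)$ has no exceptional zero. By \cite[Theorems 11.3 and 11.4]{MV}, $L'/L(s,\chi)$ is holomorphic and $O(\log N)$ in a disc $|s-1|\le c/\log N$. Cauchy's estimate gives
\begin{equation}\label{approxL}
-\frac{L'}L(1,\chi)=\sum_na(n)\chi(n)+O\Big(\frac1{\log N}\Big).
\end{equation}

Take $N=q$. Let $\Omega$ be the group of characters modulo $q$ with the uniform measure, and let $f_\chi=\chi$. For $p\le P$ and $1\le\nu\le2L_p$ we have $1<p^\nu\le\exp(O((\log_2q)^5))<q$. So $p^\nu\not\equiv1\pmod q$, and \eqref{orth} holds. With $V=\sum_na(n)g(n)$, put
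\[F(\chi)=\Re\sum_na(n)\chi(n),\qquad\mathscr G=\Big\{\chi:F(\chi)\ge V-\frac1{\log q}\Big\},\qquad\mathscr A=\{(\chi,\chi'):\chi\overline{\chi'}\in\mathscr G\}.\]
Lemma~\ref{coupling}(a) gives $\mathbb E\,F(\chi\overline{\chi'})\ge V$, and so $\mathbb P(\mathscr A)\gg(\log q)^{-4}$ as before. Lemma~\ref{coupling}(b), with $\alpha=\#\mathscr G/(q-1)$, gives $\#\mathscr G\ge q^{1-b'+o(1)}\ge q^{1-b}+2$. We discard the two real characters, and Theorem~\ref{Lcount} follows from \eqref{main} and \eqref{approxL}.

\section{Proof of Theorem \ref{Ltheta}}\label{sec:theta}

For a general direction we cannot use the positivity in \eqref{square}. We construct instead a weight that does not depend on $q$. Take $N=Q$, and let $D$ be the diagonal part of $\rho$. Identify $f$ with the point $(f(p))_{p\le P}$ of a torus, with Haar probability measure ${\rm d}f$. For Hermitian matrices $A$ and $B$ write
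\[[A,B](f)=\tr\big(AD^{-1/2}B^fD^{-1/2}\big)=[B,A](\bar f).\]
Our weight is
\[R(f)=[\wt\rho,\wt\rho\,](f)=\sum_{m,n}c(m,n)f(m)\overline{f(n)},\qquad c(m,n)=\frac{|\wt\rho_{mn}|^2}{\sqrt{\rho_{mm}\rho_{nn}}},\]
with $c(m,n)=0$ outside the index set. It is the trace of a product of two positive semidefinite matrices. Hence, by Lemma~\ref{trunc},
\begin{equation}\label{Rbound}
0\le R(f)\le\sum_{m,n}c(m,n)\le\kappa^{-1}\tr\wt\rho^{\,2}\le M .
\end{equation}

We claim that, uniformly for $\ell=1$ and for prime powers $\ell$,
\begin{equation}\label{diag}
\sum_mc(m,m\ell)=g(\ell)+O(\eta).
\end{equation}
If $\ell$ has a prime factor larger than $P$, the sum and $g(\ell)$ both vanish. Otherwise the sum is a Fourier coefficient of $R$. The corresponding coefficient of $[\rho,\rho]$ is exactly $g(\ell)$, because $\rho$ is a tensor product and $g_0=1$. If $A$ is Hermitian, $B\ge0$, and $B_{mm}\le\rho_{mm}$ for all $m$, then
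\[\int\big|[A,B](f)\big|\dd f\le\int[\,|A|,B](f)\dd f=\sum_m|A|_{mm}\frac{B_{mm}}{\rho_{mm}}\le\|A\|_1,\]
where $|A|=(A^2)^{1/2}$. Since $[\rho,\rho](f)-R(f)=[\rho-\wt\rho,\rho](f)+[\rho-\wt\rho,\wt\rho\,](\bar f)$, this difference has $L^1$ norm at most $2\eta$. This proves \eqref{diag}.

For a prime $q\in(Q,2Q]$ put
\[e_q(\ell)=\sum_{\substack{m\ell\equiv n\ ({\rm mod}\ q)\\ m\ell\ne n}}c(m,n),\qquad\mathscr E_q=e_q(1)+\sum_\ell a(\ell)e_q(\ell).\]
A nonzero integer $m\ell-n$ has $O((\log Q)^2+\log\ell)$ prime factors. So \eqref{asum} and \eqref{Rbound} give $\sum_q\mathscr E_q\ll M(\log Q)^6$. The number of $q$ with $\mathscr E_q>\eta$ is therefore at most $Q^{b'+o(1)}\le Q^b$. This exceptional set does not depend on $\theta$. From now on let $\mathscr E_q\le\eta$.

Put $\xi=-e^{-\ii\theta}$, and define a completely multiplicative function $z$ by $z(p)=(1+p\bar\xi)/(p+\bar\xi)$. Then
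\[|z(p)|=1,\qquad\xi z(p)=1+O(1/p),\qquad\Re\frac{\xi z(p)}{p-z(p)}=\Re\frac{\xi+p}{p^2-1}=\frac1{p-1}-\frac{1+\cos\theta}{p^2-1}.\]
Let $V=\Re\,\xi\sum_\ell a(\ell)g(\ell)z(\ell)$. By \eqref{powers}, \eqref{shift} and Lemma~\ref{choice}(iv), uniformly in $\theta$,
\begin{align}
V&=\sum_{p\le X}(\log p)\Re\frac{\xi z(p)}{p-z(p)}+\sum_{p\le P}\big(g(p)-\one_{p\le X}\big)\frac{\log p}p+o(1)\notag\\
&\ge\tau-\gamma+(1+\cos\theta)\frac{\zeta'}{\zeta}(2)+o(1).\label{Vtheta}
\end{align}

All indices $m,n$ are coprime to $q$. By orthogonality and \eqref{diag}, for $\ell=1$ and for prime powers $\ell$,
\[\frac1{q-1}\sum_{\chi}R(\chi\bar z)\chi(\ell)=\sum_{m\ell\equiv n\ ({\rm mod}\ q)}c(m,n)\overline{z(m)}z(n)=g(\ell)z(\ell)+O\big(\eta+e_q(\ell)\big).\]
With $F(\chi)=\Re\,\xi\sum_\ell a(\ell)\chi(\ell)$, it follows that
\[\frac1{q-1}\sum_\chi R(\chi\bar z)\Big(F(\chi)-V+\frac1{\log Q}\Big)=\frac1{\log Q}+O\big(\eta(\log Q)^3\big)\ge\frac1{2\log Q}.\]
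Each summand is $O(M(\log Q)^3)$, and $R\ge0$. Hence at least $q^{1-b'+o(1)}\ge q^{1-b}+2$ characters satisfy $F(\chi)\ge V-1/\log Q$. We discard the two real characters, and the theorem follows from \eqref{approxL} and \eqref{Vtheta}.

\section{Proof of Theorem \ref{modulus}}\label{sec:mod}

The counting arguments of Sections~\ref{sec:zeta}--\ref{sec:theta} apply to any nonnegative weights on prime powers that satisfy \eqref{asum}. We now use $a(n)=\Lambda(n)n^{-\sigma}/\log n$. Integrating the bounds for the logarithmic derivatives from $1$ to $\sigma$ gives, in the same ranges as \eqref{approxZ} and \eqref{approxL},
\[\log|\zeta(1+\ii t)|=\Re\sum_na(n)n^{-\ii t}+O\Big(\frac1{\log N}\Big),\qquad\log|L(1,\chi)|=\Re\sum_na(n)\chi(n)+O\Big(\frac1{\log N}\Big).\]

Let $\xi=\pm1$, so that $z(p)=\xi$ for all $p$. Put $c_1=e^\gamma$ and $c_{-1}=e^\gamma/\zeta(2)$. By the prime number theorem,
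\[-\xi\sum_{p\le X}\log\Big(1-\frac\xi p\Big)=\log(c_\xi\log X)+o\Big(\frac1{\log X}\Big).\]
Hence \eqref{powers}, \eqref{shift} and Lemma~\ref{choice}(iv) with $w_p=\log X$ give
\[V=\xi\sum_na(n)g(n)z(n)\ge\log(c_\xi\log X)+\frac{\tau-\log X+o(1)}{\log X}\ge\log(c_\xi\tau)+o\Big(\frac1{\log X}\Big),\]
where the last step uses $y-1\ge\log y$. Since $\tau\sim\log X$, we get $\exp(V+O(1/\log N))\ge c_\xi(\tau+o(1))$.

The first two claims follow by taking $\xi=1$ and arguing as in Section~\ref{sec:zeta} with $b=1-\beta$, and as in Section~\ref{sec:L} with $b=1$. The third follows by taking $\xi=-1$ in Section~\ref{sec:theta}.

\section{Proof of the bound \eqref{numer}}\label{sec:K}

Call a pair $(x,y)$ \emph{admissible} if $G(u)\ge x/u-y$ for all $u>0$. The admissible pairs form a closed convex set. It contains $(0,0)$, and it contains every $(x,y)$ with $x\le g_1(\rho)$ and $y\ge H(\rho)$ for some resonance matrix $\rho$.

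Suppose that $y(x)$ is convex and increasing on $[0,1)$, that $y(0)=0$, that $\log y'$ is integrable, and that every pair $(x,y(x))$ is admissible. Then
\[G(u)\ge\sup_x\Big(\frac xu-y(x)\Big)=\int_0^1\Big(\frac1u-y'(x)\Big)_+\dd x .\]
For every $s>0$ we have $1+\int_0^\infty\big((1/u-s)_+-\one_{u\le1}/u\big)\dd u=-\log s$. So Fubini's theorem gives
\begin{equation}\label{Klower}
K\ge-\int_0^1\log y'(x)\dd x .
\end{equation}

We construct such a function from matrices of rank at most two. Given positive numbers $r_k=r_{-k}$ for $|k|\le J$ and an angle $\phi$, let
\[\rho_{jk}=\frac{r_jr_k\cos((j-k)\phi)}W,\qquad W=\sum_kr_k^2,\]
and shift the indices to start at $0$. The vectors $(r_k\cos k\phi)$ and $(r_k\sin k\phi)$ are orthogonal. Apart from zeros, the eigenvalues of $\rho$ are therefore $\psi=W^{-1}\sum_kr_k^2\sin^2k\phi$ and $1-\psi$. With $h(\psi)=-\psi\log\psi-(1-\psi)\log(1-\psi)$, we obtain
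\begin{equation}\label{ranktwo}
g_1(\rho)=\frac{\cos^2\phi}W\sum_kr_kr_{k+1},\qquad H(\rho)=\log W-\frac1W\sum_kr_k^2\log r_k^2-h(\psi).
\end{equation}

\begin{lemma}\label{gauss}
For $0<v\le1/4$, the pair $\big(e^{-v},\frac12\log(2.043/v)\big)$ is admissible.
\end{lemma}

\begin{proof}
Take $r_k=e^{-ak^2}$ with $a=1.55v$, and $\phi=\sqrt{a/7}<0.24$. As the admissible set is closed, we may let $J\to\infty$ in \eqref{ranktwo}. Put $w=e^{-\pi^2/(2a)}$ and $\vartheta=\sum_{n\in\mathbb Z}w^{n^2}$, and note that $w\le1.2\cdot10^{-5}v$. Poisson summation gives
\[W=\sqrt{\frac\pi{2a}}\,\vartheta,\qquad g_1=\frac{e^{-a/2}\cos^2\phi}{\vartheta}\sum_{n\in\mathbb Z}(-1)^nw^{n^2},\qquad1-2\psi=\frac1\vartheta\sum_{n\in\mathbb Z}e^{-(\phi+\pi n)^2/(2a)}.\]
The second formula shows that $-\log g_1\le a/2+1.01\phi^2+5w\le v$. The third shows that $0<1-2\psi\le e^{-1/14}+10^{-4}$. Hence $0.0344\le\psi<1/2$ and $h(\psi)\ge0.1497$. The first two terms of $H$ in \eqref{ranktwo} add up to
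\[\log W-a\frac{\rm d}{{\rm d}a}\log W=\frac12\log\frac{\pi e}{2a}+\log\vartheta-\frac{\pi^2}{2a\vartheta}\sum_{n\in\mathbb Z}n^2w^{n^2}\le\frac12\log\frac{\pi e}{2a},\]
because $\log\vartheta\le\vartheta-1$ and $\pi^2/(2a)>\vartheta$. Finally, $\pi e\cdot e^{-0.2994}/3.1<2.043$.
\end{proof}

For smaller $x$ we use the table below. In rows $1$ to $13$ we take $r_0=1$, the listed $r_k$, and $J$ equal to the number of listed values. Substitution in \eqref{ranktwo} gives $g_1\ge x_j$ and $H\le y_j$. Row $14$ is the case $v=1/4$ of Lemma~\ref{gauss}. With $x_0=y_0=0$, the last two columns give the slope $s_j=(y_j-y_{j-1})/(x_j-x_{j-1})$ to three decimals, and a lower bound $I_j$ for $-(x_j-x_{j-1})\log s_j$.

\[
\begin{array}{r|llll|ll|lr}
j&r_1&r_2&r_3&\sin^2\phi&x_j&y_j&s_j&I_j\\ \hline
1&0.002&&&0&0.00399&0.00011&0.028&0.01432\\
2&0.008&&&0&0.01599&0.00137&0.105&0.02704\\
3&0.02&&&0&0.03996&0.00706&0.237&0.03447\\
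4&0.04&0.001&&0&0.07982&0.02377&0.419&0.03465\\
5&0.07&0.002&&0&0.13891&0.06148&0.638&0.02653\\
6&0.10&0.004&&0&0.19685&0.11048&0.846&0.00970\\
7&0.14&0.008&&0&0.27155&0.18808&1.039&-0.00285\\
8&0.19&0.015&&0.015&0.35418&0.28909&1.222&-0.01660\\
9&0.25&0.027&0.002&0.022&0.44591&0.41840&1.410&-0.03150\\
10&0.32&0.044&0.003&0.032&0.53531&0.56009&1.585&-0.04118\\
11&0.41&0.072&0.007&0.042&0.62605&0.72017&1.764&-0.05152\\
12&0.50&0.110&0.014&0.047&0.69576&0.85709&1.964&-0.04706\\
13&0.58&0.160&0.025&0.047&0.74770&0.97145&2.202&-0.04100\\
14&&&&&e^{-1/4}&\frac12\log8.172&2.537&-0.02896
\end{array}
\]

Let $y(x)$ be linear between consecutive points $(x_j,y_j)$, and let $y(x)=\frac12\log(2.043/\log(1/x))$ for $e^{-1/4}\le x<1$. On the last range $y'(x)=1/(2x\log(1/x))$ increases from $2e^{1/4}=2.568\ldots$. Thus $y$ is convex, and its graph is admissible. The last column of the table sums to $-0.11396$, and
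\begin{align*}
-\int_{e^{-1/4}}^1\log y'(x)\dd x&=\int_0^{1/4}e^{-v}\big(\log(2v)-v\big)\dd v\\
&=-(1-e^{-1/4})\log2+\sum_{k\ge1}\frac{(-1/4)^k}{k\cdot k!}-1+\frac54e^{-1/4}>-0.41503 .
\end{align*}
By \eqref{Klower} we conclude that $K>-0.529$, which proves \eqref{numer}.

\section{Further Discussions and Problems}

Our theorems fall short of the expected truth in two respects. The first is the constant: we reach $K-\gamma$ and not the predicted $K^*-\gamma$. Lemma~\ref{coupling} uses nothing about the joint behaviour of distinct primes, so it is in effect a packing bound on a torus. Reaching $K^*$ by such a bound would be analogous to proving that the Gilbert--Varshamov bound for codes is asymptotically sharp. We expect that further arithmetic input is needed.

\begin{problem}
Prove Theorems~\ref{Zmax} and~\ref{Lmax} with $K^*-\gamma=-0.665\ldots$ in place of $C$.
\end{problem}

The second concerns arbitrary directions. The integers in our resonator are larger than any fixed power of $q$, and we can bound the off-diagonal sum $\mathscr E_q$ only on average over $q$. For the zeta function there is no such average. The same difficulty prevents us from replacing $[T^\beta,T]$ by $[T,2T]$.

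\begin{problem}
Remove the exceptional set from Theorem~\ref{Ltheta}. Show also that, uniformly in $\theta$,
\[\max_{T\le t\le2T}\Re\Big(e^{-\ii\theta}\frac{\zeta'}{\zeta}(1+\ii t)\Big)\ge\log_2T+\log_3T-O(1),\]
which is the lower bound in \cite[Conjecture 10.3]{Yang}.
\end{problem}

\end{document}
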